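# Maximal Chern Numbers of SU(N) Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Chern numbers that a gapped SU(N) spin-orbit coupling linear in momentum can produce. The number of components must be even, and the possible values are exactly the integers of the same parity as $N/2$ with magnitude at most $(N-1)(N-2)/2+1$. For large $N$ this is twice the value $N^2/4$ obtained from spin matrices. The first excess occurs at $N=6$, where the maximum is 11 rather than 9. The upper bound follows from a winding-number argument, and it is attained by weakly coupling two copies of a Bézout matrix. We then place the extremal couplings on the square lattice and obtain nearest-neighbor insulators with Chern number at least $3N^2/4-5N/2+3$. For every even $N$ this exceeds the largest value inherited from the Hofstadter model by a homogeneous SU(N) gauge field.

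---

The Chern number of a filled set of bands fixes their Hall conductance and their net number of chiral edge modes [1,2]. Atoms with $N$ internal states offer a route to large Chern numbers without long-range hopping, since their momentum can couple to any generator of SU(N). Barnett, Boyd, and Galitski [3] showed that a homogeneous SU(3) gauge field on the square lattice yields an insulator with Chern number 3 in magnitude. Their construction maps $N$ copies of the Hofstadter model at flux $1/N$ onto one $N$-component model. With the known Hofstadter conductances [1], it gives at most $N\lfloor (N-1)/2\rfloor$ for any open gap.

Other multiband constructions give Chern numbers proportional to $N$ [4]. For couplings linear in momentum the standard example is $\mathbf k\cdot\mathbf S$, whose negative-energy bands carry total charge $N^2/4$ for half-integer spin [5,6]. Anisotropy can change the Chern numbers of the individual bands of such a crossing [7]. Exact maxima have recently been obtained for a family of two-band lattice models with distant hopping [8], by a method that relies on a single pseudospin. To our knowledge, the corresponding problem for general $N$ has not been solved even for linear couplings.

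In this Letter we solve the linear problem for all $N$, and use the solution to surpass the Hofstadter value on the lattice. Consider

$$H(\mathbf k)=k_1A_1+k_2A_2+k_3A_3, \tag{1}$$

with Hermitian $N\times N$ matrices $A_a$. This is the coupling of momentum to a homogeneous non-Abelian gauge field in three dimensions. With $k_3=1$ it is the general two-dimensional linear spin-orbit coupling in a Zeeman field.

We call $H$ *gapped* if it is invertible for all real $\mathbf k\neq0$. Since $H(-\mathbf k)=-H(\mathbf k)$, exactly half of its eigenvalues are then negative, and $N=2n$. Let $c$ be the total Chern number of the negative-energy bands on the unit sphere. Our main result is that **the possible values of $c$ are exactly the integers satisfying**

$$c\equiv n \pmod 2,\qquad |c|\le c_N\equiv\frac{(N-1)(N-2)}2+1 . \tag{2}$$

For $N=2,4,6,8,10$ the maxima are $1,4,11,22,37$, while spin matrices give $1,4,9,16,25$.

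Our second result is that **for each $N=2n$ there are half-filled square-lattice insulators with Chern number**

$$C\ge 3n^2-5n+3\qquad\text{or}\qquad C\ge 7n^2-11n+7, \tag{3}$$

**where the first uses only nearest-neighbor hopping and the second also uses next-nearest-neighbor hopping.** The Hofstadter value is $2n^2-2n$.

We use three standard facts throughout.

- The number $c$ is unchanged by deformations through invertible Hermitian matrices, and hence by congruences $H\to G^\dagger HG$.
- It changes sign under $H\to-H$ and under complex conjugation $H\to\bar H$.
- Antipodal regions of the sphere carry equal Berry flux, which we measure in units of $2\pi$. The antipodal map reverses the orientation and also exchanges filled and empty states.

The last fact shows that the two-dimensional model has Hall conductance $c/2$ in units of $e^2/h$. Requiring the $A_a$ to be traceless costs nothing. No nonzero combination of them is semidefinite, so some $\Theta>0$ satisfies $\mathrm{Tr}\,\Theta A_a=0$ for all $a$, and we may take $G=\Theta^{1/2}$.

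***Winding-Number Method for the Chern Number.*** We first express $c$ as a Maslov index, as is done for lattice edge states in Refs. [2,9]. By a congruence, set $A_2=J=\mathrm{diag}(1_n,-1_n)$. Label the directions of $\mathbf k$ by $(\cos\theta,y,\sin\theta)$, so that

$$H=J[y-T(\theta)],\qquad T(\theta)=-J(A_1\cos\theta+A_3\sin\theta). \tag{4}$$

The gap condition says that $T$ has no real eigenvalue.

A subspace of half the total dimension is *Lagrangian* if the form $\psi^\dagger J\psi'$ vanishes on it. Every such subspace is the graph $\{(x,Ux)\}$ of a unitary matrix $U$. For a loop of Lagrangians over $0\le\theta\le2\pi$, let $\mu$ be the winding number of $\det U$. Because $JT$ is Hermitian, the spectral subspaces $\Lambda_\pm$ of $T$ for the upper and lower half-planes are Lagrangian. Call their unitaries $U_\pm$. We claim that

$$|c|=|\mu(\Gamma)| \tag{5}$$

for *every* continuous loop $\Gamma$ of $T$-invariant Lagrangians.

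First take $\Gamma=\Lambda_+$. Deform $T$ linearly to the matrix that equals $\pm i$ on $\Lambda_\pm$. The matrix $U_+^{-1}U_-$ never has eigenvalue 1, so its eigenphases can then be moved linearly to $\pi$. Both steps preserve the gap, and they end at

$$H=\begin{pmatrix}y&-iU_+^\dagger\\ iU_+&-y\end{pmatrix}.$$

The negative-energy bundle of this matrix has transition function $U_+$ on the equator, up to a constant phase. This proves Eq. (5) for $\Lambda_+$.

A general invariant $\Gamma$ splits as $(\Gamma\cap\Lambda_+)\oplus(\Gamma\cap\Lambda_-)$. The summands are ranges of continuous projections, so they have constant dimension. Hence $U_+^{-1}U_\Gamma$ has eigenvalue 1 with constant multiplicity. Its other eigenphases stay inside $(0,2\pi)$, so its determinant does not wind. Thus $\mu(\Gamma)=\mu(\Lambda_+)$.

The parity rule in Eq. (2) follows from $T(\theta+\pi)=-T(\theta)$, which gives $U_+(\theta+\pi)=U_-(\theta)$. Let $\varphi$ be a continuous argument of $\det U_+$. Let $\alpha$ be the sum of the eigenphases of $U_+^{-1}U_-$, each taken in $(0,2\pi)$. Then

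$$\varphi(\theta+\pi)-\varphi(\theta)=\alpha(\theta)+2\pi j,\qquad \alpha(\theta+\pi)=2\pi n-\alpha(\theta),$$

with a fixed integer $j$. Adding the two half turns gives $\mu(\Lambda_+)=n+2j$.

***Upper Bound.*** The subspace $\Lambda_+$ is a complicated algebraic function of $\theta$. After doubling the system, Eq. (5) lets us replace it by a polynomial one. The Hamiltonian $H\oplus(-\bar H)$ has Chern number $2c$. It has the form (4) with $J\oplus(-J)$ and $T\oplus\bar T$.

Small changes of the $A_a$ preserve both the gap and $c$. We may therefore assume that $T(0)$ has simple spectrum. Fix a left eigenvector $v^\dagger$ of $T(0)$, and define

$$\Gamma(\theta)=\{(\psi,\phi):\ v^\dagger T^j\psi=v^T\bar T^j\phi,\quad j=0,\dots,N-1\}. \tag{6}$$

Call $\theta$ *regular* if $T(\theta)$ has simple spectrum and none of its eigenvectors is orthogonal to $v$. Equivalently, a polynomial in the entries of $T$ is nonzero, namely the discriminant times the determinant of the rows $v^\dagger T^j$. This polynomial does not vanish identically, and $v$ does not depend on $A_3$. A small change of $A_3$ therefore makes $\theta=\pi/2$ regular. All but finitely many $\theta$ are then regular.

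At a regular $\theta$, normalize the eigenvectors $e_\zeta$ of $T$ by $v^\dagger e_\zeta=1$. The eigenvalues $\zeta$ come in conjugate pairs. By the Vandermonde determinant, the $N$ equations (6) are independent, and their solutions are spanned by

$$g_\zeta=\big(e_\zeta,\ \overline{e_{\bar\zeta}}\,\big).$$

These are eigenvectors of $T\oplus\bar T$, so $\Gamma$ is invariant. Their products in the doubled form are

$$g_\xi^\dagger\,[J\oplus(-J)]\,g_\zeta=e_\xi^\dagger Je_\zeta-\overline{e_{\bar\xi}^\dagger Je_{\bar\zeta}} .$$

Both terms vanish unless $\xi=\bar\zeta$, and in that case they cancel. Hence $\Gamma$ is Lagrangian.

Now consider the $N\times2N$ coefficient matrix of Eq. (6). Its maximal minors are homogeneous polynomials in $(\cos\theta,\sin\theta)$ of degree $N(N-1)/2$. At $\theta=0$, every row is a combination of $(v^\dagger,0)$ and $(0,v^T)$, so the rank is at most two. All the minors are therefore divisible by $\sin^{N-2}\theta$. After removing all their common real linear factors, we are left with polynomials that have no common real zero and have degree

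$$d\le \frac{N(N-1)}2-(N-2)=c_N .$$

These polynomials extend $\Gamma$ continuously to every $\theta$, and the extension is still invariant and Lagrangian. Up to a constant sign, $\det U_\Gamma$ is the ratio of two of them, neither of which vanishes. A nonvanishing trigonometric polynomial of degree $d$ winds at most $d$ times. Equation (5) now gives $2|c|\le2d\le 2c_N$, which proves the bound.

***Construction of the Extremal Couplings.*** We start from a gapless real Hamiltonian of size $n$ that has a Fermi line and many Dirac points. We then couple two copies of it so that the line and the points all contribute with the same sign. The underlying curve is a rational Harnack curve [10]. The idea of perturbing the square of such a curve comes from work on nonnegative polynomials [11]. Here the perturbation must be realized by a Hermitian matrix whose Chern number we control.

Let

$$u(t)=(1,t,\dots,t^{n-1})^T,\qquad \gamma(t)=\big(t^n,\,(1-t)^n,\,1\big).$$

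We identify an $n\times n$ matrix $M$ with the polynomial $M(s,t)=u(s)^TMu(t)$. Define a real symmetric matrix $h(\mathbf k)$, linear in $\mathbf k$, by

$$h(\mathbf k;s,t)=\frac{\det[\mathbf k,\gamma(s),\gamma(t)]}{s-t}. \tag{7}$$

For $\mathbf k=\boldsymbol\alpha\times\boldsymbol\beta$, this is the Bézout matrix of the polynomials $\boldsymbol\alpha\cdot\gamma$ and $\boldsymbol\beta\cdot\gamma$. The nullity of a Bézout matrix equals the number of common roots, counted with multiplicity and including $t=\infty$ [12]. Thus $h(\mathbf k)$ is singular exactly when $\mathbf k\parallel\gamma(t)$ for some $t$, and $h(\gamma(t))u(t)=0$.

The map $\gamma$ is an immersion of the projective line into the projective plane. It identifies $s\ne t$ only if $s^n=t^n$ and $(1-s)^n=(1-t)^n$. These equations give $|s|=|t|$ and $|1-s|=|1-t|$, so $s=\bar t$.

The solutions $t_\nu$ in the upper half-plane are the apexes of triangles over $[0,1]$ with base angles $\pi j/n$ and $\pi l/n$, where $j,l\ge1$ and $j+l<n$. Their number is

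$$\delta=(n-1)(n-2)/2 .$$

On the real sphere, $h$ is therefore singular on two sets.

- The *Fermi line* consists of the directions $\pm\gamma(t)$ with $t$ real or infinite. The nullity there is one.
- The $2\delta$ isolated *nodes* are the directions $\pm\mathbf k_\nu$, where $\mathbf k_\nu=\gamma(t_\nu)$ is real. The kernel there is spanned by $u_\nu=u(t_\nu)$ and $\bar u_\nu$.

Equation (7) gives $h(\mathbf k;t,t)=\det[\mathbf k,\gamma'(t),\gamma(t)]$. Hence the eigenvalue $\lambda(\mathbf k)$ that vanishes on the Fermi line has nonzero gradient there. At a node we have, for all $\mathbf k$,

$$\bar u_\nu^Th(\mathbf k)u_\nu=0,\qquad u_\nu^Th(\mathbf k)u_\nu=\ell_\nu(\mathbf k)\equiv\det[\mathbf k,\gamma'(t_\nu),\mathbf k_\nu]. \tag{8}$$

The ratio $\gamma_2'/\gamma_1'=-(\gamma_2/\gamma_1)\,t/(1-t)$ is not real at $t_\nu$. Consequently

$$\kappa_\nu\equiv\det[\gamma'(t_\nu),\gamma'(\bar t_\nu),\mathbf k_\nu]\neq0,$$

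and $\ell_\nu$ is a complex coordinate on the sphere near the node. Each node is thus a Dirac point.

The model we use is

$$H_\epsilon=h\otimes\tau+\epsilon W_1+\epsilon^2W_2,\qquad \tau=\mathrm{diag}(1,-1), \tag{9}$$

where $W_1$ and $W_2$ are Hermitian and linear in $\mathbf k$. We regard them as polynomials $W(\mathbf k;s,t)$ whose values are $2\times2$ matrices.

We first show that the masses at the nodes are independent. For arbitrary Hermitian $2\times2$ matrices $a_\nu$ and $b_\nu$, there is a $W_1$ such that

$$W_1(\mathbf k;t,t)\equiv0,\qquad W_1(\mathbf k_\nu;\bar t_\nu,t_\nu)=a_\nu,\qquad W_1(\mathbf k_\nu;t_\nu,\bar t_\nu)=b_\nu. \tag{10}$$

To see this, put $q_\nu(t)=(t-t_\nu)(t-\bar t_\nu)$ and

$$B_\nu(s,t)=\frac{h(\mathbf k_\nu;s,t)}{q_\nu(s)q_\nu(t)}.$$

This is a real symmetric polynomial of degree at most $n-3$ in each variable. By Eq. (8) it vanishes at $(\bar t_{\nu'},t_{\nu'})$ for $\nu'\ne\nu$. Its value at $(\bar t_\nu,t_\nu)$ is real and is a nonzero multiple of $\kappa_\nu$. We take

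$$W_1=k_3\sum_\nu B_\nu(s,t)\left[i(s-t)S_\nu+(s-t)^2S'_\nu\right]$$

with Hermitian $S_\nu$ and $S_\nu'$. This is a Hermitian matrix of the required size. The difference $a_\nu-b_\nu$ determines $S_\nu$, and the sum determines $S_\nu'$. For $n\le2$ there are no nodes and $W_1=0$.

By Eq. (10), $W_1$ does not act on the Fermi line at first order. The second-order effective coupling there is

$$\Phi(t)=u^TW_2u-u^TW_1(h^{-1}\otimes\tau)W_1u , \tag{11}$$

evaluated at $\mathbf k=\gamma(t)$ and $u=u(t)$. Since $u^TW_1u=0$, any generalized inverse of $h$ gives the same result. The function $\Phi$ is rational and is Hermitian for real $t$. It is regular wherever $h(\gamma(t))$ has nullity one, so its only finite poles are at $t_\nu$ and $\bar t_\nu$. By homogeneity it is $O(t^{3n-2})$ at infinity.

To find the residue at $t_\nu$, invert $h(\gamma(t))$ on the span of $\bar u_\nu$ and a fixed complement of $\ker h(\mathbf k_\nu)$. The block on the complement is invertible, and the mixed entries are $O(t-t_\nu)$. The remaining entry is

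$$\bar u_\nu^Th(\gamma(t))\bar u_\nu=\kappa_\nu(t-t_\nu)+O\big((t-t_\nu)^2\big).$$

The singular part of the inverse is therefore $\bar u_\nu\bar u_\nu^T/[\kappa_\nu(t-t_\nu)]$. The pole is simple, with

$$\operatorname{Res}_{t_\nu}\Phi=-\,b_\nu\tau a_\nu/\kappa_\nu . \tag{12}$$

The residue at $\bar t_\nu$ is the adjoint of this matrix.

The term $u^TW_2u$ equals $\sum_a\gamma_a(t)Q_a(t)$, where the $Q_a$ are arbitrary polynomials of degree at most $2n-2$ with Hermitian coefficients. Since $\gamma_1=t^n$ and $\gamma_3=1$, it can be any such polynomial of degree at most $3n-2$. The polynomial part of $\Phi$ is thus entirely at our disposal.

Choose $m=3n-2+\delta$ nonreal numbers $z_j$, of which $r$ lie in the lower half-plane. Our target is

$$\Phi_0(t)=\begin{pmatrix}0&p(t)\\ \overline{p(\bar t)}&0\end{pmatrix},\qquad p(t)=\frac{\prod_{j=1}^m(t-z_j)}{\prod_\nu(t-\bar t_\nu)}. \tag{13}$$

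At $t_\nu$ only the lower-left entry can have a pole. Call its residue $\rho_\nu$. For $\eta>0$, diagonalize

$$\begin{pmatrix}-\eta&0\\ \kappa_\nu\rho_\nu&-2\eta\end{pmatrix}=V_\nu DV_\nu^{-1},\qquad D=\mathrm{diag}(-\eta,-2\eta),$$

and set

$$a_\nu=\pm(V_\nu V_\nu^\dagger)^{-1},\qquad b_\nu=\pm\,\tau V_\nu DV_\nu^\dagger\tau . \tag{14}$$

The two masses are definite and of opposite sign. The common sign $\pm$ is free at each node, because it drops out of Eq. (12).

With this choice, the residues of $\Phi$ and $\Phi_0$ at $t_\nu$ differ by $(\eta/\kappa_\nu)\,\mathrm{diag}(1,-2)$. Choose $W_2$ so that their polynomial parts agree. Since $|p|$ is bounded below on the real line, we can fix $\eta$ so small that

$$\|\Phi(t)-\Phi_0(t)\|\le|p(t)|/2\quad\text{for all real }t. \tag{15}$$

***Analysis of the Model.*** We now hold $W_1$ and $W_2$ fixed and take $\epsilon$ small. Surround the nodes and the Fermi line by small, disjoint, antipodally symmetric neighborhoods. Outside them $H_\epsilon$ is a small perturbation of an invertible matrix. Inside them we eliminate the distant bands by a Schur complement, which is a congruence.

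Near $\mathbf k_\nu$, in the basis $(u_\nu,\bar u_\nu)$, Eqs. (8) and (10) leave

$$K_{\rm node}=\begin{pmatrix}\epsilon a_\nu&\bar\ell_\nu\tau\\ \ell_\nu\tau&\epsilon b_\nu\end{pmatrix}+O(|\ell_\nu|^2+\epsilon^2). \tag{16}$$

Because the masses are definite and opposite, the singular values of the leading matrix are bounded below by a constant times $|\ell_\nu|+\epsilon$. Near the Fermi line, on the side $+\gamma(t)$, we obtain

$$K_{\rm line}=\lambda\tau+\epsilon^2\frac{\Phi(t)}{|\gamma||u|^2}+O(\epsilon|\lambda|+\epsilon^3). \tag{17}$$

By Eq. (15), the singular values of the leading matrix are bounded below by a constant times $|\lambda|+\epsilon^2$. This holds uniformly up to $t=\infty$, where $|p|/(|\gamma||u|^2)$ has a positive limit. In both cases the error is smaller than the leading term, so $H_\epsilon$ is gapped.

These estimates are pointwise. We may therefore cut $\epsilon$ off smoothly toward the edge of each neighborhood without closing the gap. Outside the neighborhoods the Hamiltonian is then real, and its Berry curvature vanishes.

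On the boundary of each neighborhood the Berry holonomy is $\pm1$, so the enclosed flux is an integer or half-integer. It cannot change under a deformation that keeps the Hamiltonian invertible inside and real on the boundary. This allows us to decouple the distant bands, which carry no flux, and to drop the errors in Eqs. (16) and (17). The basis $(u_\nu,\bar u_\nu)$ does not affect this argument, since it is a constant unitary transform of a real basis. We carry out every deformation so that the Hamiltonian stays odd in $\mathbf k$.

At a node, deform $(a_\nu,b_\nu)$ through definite matrices to $\pm(1,-1)$. This gives two massive Dirac cones of equal chirality, each carrying flux of magnitude $1/2$. The total is $\sigma_\nu=\pm1$, and the sign in Eq. (14) lets us choose either value. The antipodal node contributes the same amount.

Along the Fermi line, deform $\Phi$ linearly to $\Phi_0$. The pseudospin of Eq. (17) passes from one pole to the other across the line, and its azimuth is set by $\arg p$. The arc $+\gamma(t)$, $t\in\mathbb R$, therefore carries flux $\Delta\arg p/2\pi$, up to an overall orientation sign.

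A zero of $p$ in the upper half-plane adds $\pi$ to $\Delta\arg p$, and so does a pole in the lower half-plane. A zero in the lower half-plane subtracts $\pi$. The arc and its antipode together thus give

$$m-2r+\delta=n^2-2r .$$

Replacing $H$ by $-H$ if needed to fix the overall sign, we find

$$c=n^2-2r+2\sum_{\nu=1}^{\delta}\sigma_\nu,\qquad 0\le r\le m,\quad \sigma_\nu=\pm1. \tag{18}$$

For $r=0$ and all $\sigma_\nu=1$, this equals $n^2+2\delta=c_N$. Reversing the $\sigma_\nu$ one at a time with $r=0,1$, and then increasing $r$, lowers $c$ in steps of two until it is negative. Together with $H\to-H$, this realizes every value allowed by Eq. (2) and completes its proof.

***Square-Lattice Insulators.*** Let $xA+yB+zP$ be an extremal coupling with $c=c_N$. For any mass $M$ such that $xA+yB+zM$ is gapped, write $c(M)$ for its Chern number. This is invariant under positive rescaling of $M$, and $c(-M)=-c(M)$. Consider

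$$\mathcal H(\mathbf k)=\omega\,[d_1(\mathbf k)A+d_2(\mathbf k)B]+M(\mathbf k). \tag{19}$$

For nearest-neighbor hopping we take $(d_1,d_2)=(\sin k_x,\sin k_y)$. When next-nearest neighbors are allowed, we take $d_{1,2}=\sin(k_x\pm k_y)$. In each case $M(\mathbf k)$ is a Hermitian trigonometric polynomial of the same range.

The functions $d_1$ and $d_2$ have $q=4$ or $q=8$ common zeros $\mathbf K_i$, respectively. Let $s_i$ be the sign of their Jacobian at $\mathbf K_i$. Suppose that every $M(\mathbf K_i)$ is a gapped mass. For large $\omega$, the first term of Eq. (19) dominates outside small disks around the zeros. Within each disk, $M(\mathbf k)$ is close to $M(\mathbf K_i)$. Hence zero energy lies in a gap throughout the Brillouin zone.

We may deform $M(\mathbf k)$ into these constant values, cut off at the edges of the disks. Each disk then covers one hemisphere of a linear model. Outside the disks the filled space depends only on the direction of $(d_1,d_2)$, so it has no curvature. We obtain the matrix version of the Dirac-mass formula [8,13],

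$$C=\tfrac12\sum_{i=1}^q c\big(s_iM(\mathbf K_i)\big). \tag{20}$$

The zeros form an abelian group of order $q$. The allowed hopping harmonics restrict to all of its characters except one, namely $\cos k_x\cos k_y$ for $q=4$ and $\cos2k_x$ for $q=8$. The missing character equals $s_i$ up to an overall sign. The masses can therefore be prescribed freely, subject only to

$$\sum_i s_iM(\mathbf K_i)=0. \tag{21}$$

If we choose $q-1$ terms of this sum equal to $P$, the last one contributes $-c_N$. We can avoid almost all of this loss, because *there are two masses with $c(P_1)=c(P_2)=c_N$ whose sum is gapped and satisfies $|c(P_1+P_2)|\le n$.*

To prove this, perturb $A$ and $B$ so that $A^{-1}B$ has simple spectrum. In a suitably normalized eigenbasis,

$$xA+yB=\begin{pmatrix}0&\Delta\\ \bar\Delta&0\end{pmatrix},\qquad \Delta=\mathrm{diag}(x+\beta_jy),\quad \mathrm{Im}\,\beta_j\neq0 .$$

Perturb $P$ so that its upper-left block has nonzero leading principal minors. That block can then be written as $L_0D_0L_0^\dagger$, with $L_0$ unit lower triangular and $D_0$ real, diagonal, and invertible.

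For a positive diagonal matrix $g$ and a number $w>0$, congruence by $R=\mathrm{diag}(wg,(wg)^{-1})$ preserves $xA+yB$. So does the operation $M\to\Sigma\bar M\Sigma$, where $\Sigma$ exchanges the two blocks. The first operation preserves $c$ and the second reverses it. Therefore

$$P_1=w^{-2}RPR,\qquad P_2=-\Sigma\bar P_1\Sigma$$

both have Chern number $c_N$. As $w\to\infty$, their sum tends to $\mathrm{diag}(G,-\bar G)$, where

$$G=LD_1L^\dagger,\qquad L=gL_0g^{-1},\qquad D_1=g^2D_0 .$$

Taking $g_j=\xi^j$ with small $\xi>0$ makes $L$ arbitrarily close to the identity. A congruence by $\mathrm{diag}(L^{-1},\bar L^{-1})$ brings the limiting model to

$$\begin{pmatrix}zD_1&L^{-1}\Delta (L^{-1})^T\\ \mathrm{h.c.}&-zD_1\end{pmatrix}. \tag{22}$$

For $L=1$ this is a direct sum of $n$ Weyl Hamiltonians of charge $\pm1$. Its singular values are at least a constant times $\sqrt{x^2+y^2}$, and the constant does not depend on $D_1$. The correction due to $L\neq1$ is an arbitrarily small multiple of $\sqrt{x^2+y^2}$. At $x=y=0$ the correction vanishes and $zD_1$ is invertible. Hence Eq. (22) is gapped with $|c|\le n$. The same holds for $P_1+P_2$ at large finite $w$, which proves the claim.

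Now choose the $q$ terms of Eq. (21) to be $P_1$, $P_2$, a further $q-3$ copies of $\chi P$, and finally $-[P_1+P_2+(q-3)\chi P]$. For small $\chi>0$ the last mass is gapped and has $|c|\le n$. Equation (20) gives

$$C\ge\frac{(q-1)c_N-n}{2}.$$

Inserting $c_N=2n^2-3n+2$ with $q=4$ and $q=8$ proves Eq. (3).

For $N=2$ the two values are 1 and 3, which match the two-band maxima of Ref. [8]. For $N=4,6,8$ the nearest-neighbor models reach at least $5,15,31$, compared with the Hofstadter values $4,12,24$. For odd $N$ we may add one decoupled orbital, and the result exceeds the Hofstadter value for all $N\ge13$.

We close with some remarks on scope. Equation (2) is a complete answer for linear couplings with a gap at zero energy. It shows that spin matrices are extremal only for $N=2$ and $N=4$. It does not address individual bands that overlap in energy. Equation (3) is a lower bound, and we do not claim that its leading coefficients are optimal. The lattice models belong to the general class of SU(N) spin-orbit couplings introduced in Ref. [3]. They use an on-site Zeeman matrix and nonunitary hopping matrices, and whether a pure homogeneous gauge field can also exceed the Hofstadter value is left open. Finally, the construction involves several small parameters, so its gaps are narrow. Enlarging the gap at fixed Chern number, beginning with the four-component lattice model and the six-component linear model, is the natural next step toward an experiment.
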